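\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\P{\mathbb{P}}
\def\pen{\mathrm{pen}}
\def\Ph{\widehat{P}}
\def\Pt{\tilde{P}}
\def\olP{\overline{P}}
\def\pmin{\widehat{p}_{\min}}
\def\tauh{\widehat{\tau}}
\def\muh{\widehat{\mu}}
\def\mh{\widehat{m}}
\def\Cst{C_{\star}}
\def\Fst{\mathcal{F}_{\star}^{(n)}(\delta)}
\def\Og{\Omega_{good}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A short proof of the oracle inequality in context tree estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the oracle inequality of Lerasle and Garivier for penalized maximum likelihood selection of a context tree. The bound $\ln y\le y-1$ is applied to the two measures $2\muh-\mu$ and $3\mu-2\muh$, where $\mu$ is the law of the source and $\muh$ the empirical measure, and the results are added. No expansion of the logarithm and no comparison of variances with Kullback divergences is needed, and the constants are explicit.

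We also examine two conditions that the original statement leaves implicit: finiteness of the loss and additivity of word frequencies. For trees with finite loss, the same argument removes the smallest transition probability from the penalty.
\end{abstract}

\noindent{\small\textbf{Keywords and phrases:} Context trees, penalized maximum likelihood, oracle inequality, Kullback loss, shifted empirical process.}

\section{Introduction}

Context tree models, due to Rissanen \cite{Ri}, describe a process on a finite alphabet by letting the number of relevant past symbols depend on the past. Much of their statistical theory concerns the recovery of the tree of the source from a sample; see \cite{BW,CT} for consistency and \cite{GL} for finite sample bounds.

When that tree is large or infinite, one asks instead that the selected tree predict almost as well as the best one in a collection. Lerasle and Garivier \cite{LG} developed this point of view for the Kullback loss. Their main result, \cite[Theorem 6]{LG}, is stated on an event where word frequencies concentrate. It bounds the loss of the penalized estimator by a constant times the smallest sum of a bias and a penalty.

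Their proof follows the scheme known for histograms \cite{Ca,Ma} and rests on a typicality proposition and seven lemmas. The risk is split into a bias, two variance terms and a centered term. The variance terms are compared with chi-square statistics by expanding the logarithm. The centered term is split again, and bounded by the Cauchy--Schwarz inequality and an inequality of Barron and Sheu \cite{BS}. This last step brings the inverse of the smallest empirical transition probability into the penalty. We know of no other proof of the theorem. Among related results, \cite{SN} extends the Barron--Sheu inequality to unbounded log-densities for independent data, \cite{Ol} treats another context estimator under a pointwise loss, and \cite{ALR} treats dependent data by martingale methods, with a random loss and Lipschitz models.

The purpose of this note is to show that the whole decomposition can be avoided. Frequent words have empirical frequencies within $50\%$ of their probabilities, so $2\muh-\mu$ and $3\mu-2\muh$ are nonnegative on them. An approximate Gibbs inequality therefore holds for each of these measures. We write the first for the selected estimator and the second for its competitor. Their sum contains the true losses, with coefficients $1$ and $3$, and the empirical losses only through their difference, which the definition of the estimator controls.

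Giving unequal weights to true and empirical risks is the idea behind shifted empirical processes \cite{We,LM}; see \cite{ZH} for an account. The scalar inequality that we use is the classical Fenchel--Young inequality for the entropy, followed by the chi-square bound on the divergence. The typicality step and the use of the common refinement of two trees come from \cite{LG}. Our contribution is to combine them so that nothing else is needed. No result of \cite{LG} is used.

Two points of the original statement need care. First, an admissible tree may give probability zero to a transition that is possible but was not observed. If such a tree is selected, the loss is infinite and the inequality is false, and this occurs for some geometrically mixing processes. We prove the inequality whenever the selected estimator has finite loss, a condition that is plainly necessary. Second, the proof in \cite{LG} handles word frequencies as the values of a probability measure, although the frequencies defined there are additive only up to an end effect. For additive frequencies we need no further condition. For those defined in \cite{LG}, we obtain the inequality when the scale of the penalty is at least of order $1/n$, and the inequality with an explicit remainder otherwise.

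Section~\ref{sec.not} fixes the notation and Section~\ref{sec.gen} states the results. Section~\ref{sec.ex} gives an example for each of the two points above. The proof of the oracle inequality is in Appendix~\ref{app.proofs}, and the end effect is bounded in Appendix~\ref{app.end}.

\section{Notation}\label{sec.not}

Let $(X_k)_{k\in\mathbb Z}$ be a stationary ergodic process on a finite alphabet $A$, $|A|\ge2$, with law $\mu$ and transition kernel $P$. For a finite word $\omega$, we write $|\omega|$ for its length, $\mu(\omega)$ for its probability and $P(a|\omega)=\mu(\omega a)/\mu(\omega)$.

A \emph{tree} $\tau$ is a finite set of words, its contexts, such that every infinite past has exactly one suffix in $\tau$. Its depth $d(\tau)$ is the largest length of a context. If a past or a word $\omega$ has a suffix in $\tau$, this suffix is denoted by $\omega_\tau$. Let $\olP_\tau(a|\omega)=P(a|\omega_\tau)$. The loss of a kernel $Q$ is
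\[
K_\mu(P,Q)=\int d\mu(\omega)\sum_{a\in A}P(a|\omega)\ln\frac{P(a|\omega)}{Q(a|\omega)}\in[0,+\infty].
\]
If $Q$ depends on the past only through its context in a tree $\sigma$, inserting $\olP_\sigma$ in the logarithm gives
\begin{equation}\label{eq.split}
K_\mu(P,Q)=K_\mu(P,\olP_\sigma)+\sum_{(\omega,a)\in\sigma\times A}\mu(\omega a)\ln\frac{P(a|\omega)}{Q(a|\omega)} .
\end{equation}
Terms with zero weight are always omitted.

We observe $X_1^n$ and fix a maximal depth $d_n<n$. For $|\omega|\le d_n$, the frequency of $\omega a$ is defined by either of
\begin{align}
\muh_n(\omega a)&=\frac{1}{n-d_n}\,\#\{k:\ d_n<k\le n,\ X_{k-|\omega|}^k=\omega a\},\tag{F1}\label{F1}\\
\muh_n(\omega a)&=\frac{1}{n-|\omega|}\,\#\{k:\ |\omega|<k\le n,\ X_{k-|\omega|}^k=\omega a\}.\tag{F2}\label{F2}
\end{align}
Under \eqref{F1}, $\muh_n$ is a probability measure on $A^{d_n+1}$, and is therefore additive when a context is split into longer ones. The definition in \cite{LG} is \eqref{F2}, while additivity is used in \cite[Lemma 16]{LG}. In both cases we set\footnote{This expression for $\muh_{n-1}$ is stated and used in \cite{LG}. The denominator printed there for $\muh_{n-1}$ must be lowered by one for it to hold.}
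\[
\muh_{n-1}(\omega)=\sum_{a\in A}\muh_n(\omega a),\qquad
\Ph(a|\omega)=\frac{\muh_n(\omega a)}{\muh_{n-1}(\omega)},\qquad
\Pt_\tau(a|\omega)=\Ph(a|\omega_\tau).
\]
A tree is \emph{feasible} if $d(\tau)\le d_n$ and $\muh_{n-1}(\omega)>0$ for all $\omega\in\tau$. Its empirical risk is
\[
\gamma(\tau)=\sum_{(\omega,a)\in\tau\times A}\muh_n(\omega a)\ln\frac1{\Ph(a|\omega)} .
\]
A pair $(\omega,a)$ is \emph{seen} if $\muh_n(\omega a)>0$, and \emph{missed} if $\muh_n(\omega a)=0<\mu(\omega a)$. The loss of $\Pt_\tau$ is finite exactly when $\tau\times A$ contains no missed pair.

\section{General approach}\label{sec.gen}

\subsection{Assumptions}

The parameters are those of \cite{LG}: a level $\delta\in(0,1)$, sequences $\rho_n,\varrho_n\to0$ and $\Lambda_n^{(1)},\Lambda_n^{(2)}\to\infty$, and a probability measure $\pi$ on $A^{d_n+1}$. We write $\pi(w)$ for the mass of the words ending with $w$. These masses are positive and satisfy $\sum_a\pi(\omega a)=\pi(\omega)$. Let
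\[
x(w)=\ln\frac1{\pi(w)\delta},\qquad
r(w)=\bigl(\Lambda_n^{(1)}\rho_n\vee\Lambda_n^{(2)}\varrho_n\bigr)\,x(w).
\]
Below, $\muh(w)$ stands for $\muh_{n-1}(\omega)$ when $w$ is a context $\omega$, and for $\muh_n(\omega a)$ when $w$ is a transition $\omega a$. The event $\Og$ is the one on which
\begin{equation}\label{eq.good}
|\muh(w)-\mu(w)|\le\sqrt{\rho_n\mu(w)x(w)}+\varrho_n x(w)
\end{equation}
for every context and every transition $w$ of every feasible tree.

The concentration condition (CC) of \cite{LG} serves only to make $\Og$ likely, and our proofs do not use it. When we refer to it, we mean the form verified in \cite[Theorem 10]{LG}: there is an event $\Omega_{conc}$, with probability tending to one, such that
\[
\P\Bigl(\bigl\{|\muh(w)-\mu(w)|>\sqrt{\rho_n\mu(w)y}+\varrho_ny\bigr\}\cap\Omega_{conc}\Bigr)\le4e^{-y}
\]
for all $y>0$ and $|w|\le d_n+1$.

A feasible tree $\tau$ is \emph{admissible} if $\muh_n(\omega a)\ge2r(\omega a)$ for every seen pair in $\tau\times A$. The set of admissible trees is $\Fst$, and $\pmin$ is the smallest nonzero value of $\Ph(a|\omega)$ over their contexts. Finally, let
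\[
\eta_n=\frac1{\sqrt{\Lambda_n^{(1)}}}+\frac1{\Lambda_n^{(2)}},\qquad
\kappa_n=\Biggl(\sqrt{\rho_n}+\sqrt{\frac{\varrho_n}{\Lambda_n^{(2)}}}\Biggr)^2,\qquad
V(\tau)=\kappa_n\sum_{(\omega,a)\in\tau\times A}x(\omega a).
\]
Since $\eta_n\to0$, there is an $n_o$ such that $\eta_n\le1/2$ for all $n\ge n_o$. We assume $n\ge n_o$ from now on.

\subsection{A typicality result}

Let $M(\omega)$ be the sum of $\mu(\omega a)$ over the letters $a$ such that $(\omega,a)$ is missed.

\begin{proposition}\label{prop.typ}
On $\Og$, let $\omega$ be a context of an admissible tree. If $w=\omega$, or if $w=\omega a$ with $(\omega,a)$ seen, then
\begin{equation}\label{eq.typ}
|\muh(w)-\mu(w)|\le\eta_n\mu(w),\qquad |\muh(w)-\mu(w)|^2\le\kappa_n\mu(w)x(w).
\end{equation}
Moreover,
\begin{equation}\label{eq.miss}
M(\omega)\le2\eta_n\mu(\omega),\qquad M(\omega)^2\le4\kappa_n\mu(\omega)\sum_{a\in A}x(\omega a).
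\end{equation}
\end{proposition}

\subsection{Model selection}

Given a penalty $\pen$, let $\tauh$ be any minimizer of $\gamma(\tau)+\pen(\tau)$ over $\Fst$. The next statement is \cite[Theorem 6]{LG}, with explicit constants and with the two points of the introduction made precise.

\begin{theorem}\label{theo.main}
Let $L>6+18\pmin^{-1}$, and suppose that $\pen(\tau)\ge LV(\tau)$ for all $\tau\in\Fst$. On $\Og$, if $K_\mu(P,\Pt_{\tauh})<\infty$, then
\begin{equation}\label{eq.oracle}
\forall\tau\in\Fst,\qquad \Cst K_\mu(P,\Pt_{\tauh})\le K_\mu(P,\olP_\tau)+\pen(\tau).
\end{equation}
Under \eqref{F1}, one can take $\Cst=1/3$. Under \eqref{F2}, one can take $\Cst=(3+e^{1/c}/c)^{-1}$ for any $c>0$ such that $(n-d_n)\kappa_n\ge c$. Under \eqref{F2}, whatever the size of $\kappa_n$, one also has
\begin{equation}\label{eq.rem}
\forall\tau\in\Fst,\qquad K_\mu(P,\Pt_{\tauh})\le3K_\mu(P,\olP_\tau)+3\pen(\tau)+\frac{8d_n\ln(3/\pmin)}{n-d_n}.
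\end{equation}
\end{theorem}

\begin{remark}
The right-hand side of \eqref{eq.oracle} is finite, so the condition on $\tauh$ is necessary. Nothing of the kind is asked of the competitor $\tau$. By \eqref{eq.miss}, a missed pair has $P(a|\omega)\le2\eta_n$. The condition is therefore automatic for large $n$ when the nonzero values of $P(a|\omega)$ are bounded away from zero, for example when the source has a finite tree.
\end{remark}

\begin{remark}
In the mixing case of \cite{LG}, $\rho_n$ is a constant multiple of $1/(n-d_n)$, so $c$ can be chosen independent of $n$. More generally, let $\delta$ be fixed and $d_n\le n/2$, and suppose that $\sqrt n(\muh(w)-\mu(w))$ has a nondegenerate limit law for some word $w$. Then (CC) itself provides such a $c$. Indeed, it forces $\liminf\sqrt n(\sqrt{\rho_n}+\varrho_n)>0$. Admissible trees exist only if $\Lambda_n^{(2)}\varrho_n\ln(1/\delta)\le1$, and in that case $\sqrt{\kappa_n}\ge\sqrt{\rho_n}+\varrho_n\sqrt{\ln(1/\delta)}$.
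\end{remark}

Under \eqref{F1}, our proof needs $\pmin$ only for the missed pairs of the competitor. Without them, any $L>2$ is enough, and the constant in front of the bias can be brought close to one.

\begin{theorem}\label{theo.sharp}
Assume \eqref{F1}. Let $1<t\le1/\eta_n$, and suppose that $\pen(\tau)\ge2tV(\tau)$ for all $\tau\in\Fst$. On $\Og$, if $\tau\in\Fst$ and both $\Pt_{\tauh}$ and $\Pt_\tau$ have finite loss, then
\[
K_\mu(P,\Pt_{\tauh})\le\frac{t+1}{t-1}K_\mu(P,\olP_\tau)+\frac{2t}{t-1}\pen(\tau).
\]
\end{theorem}

\section{Two examples}\label{sec.ex}

This section explains the form of Theorem~\ref{theo.main}. It plays no part in the proofs.

\subsection{Infinite loss}

Let $A=\{0,1,2\}$ and $1/2\ge\epsilon_0\ge\epsilon_1\ge\dots>0$. At each time, the process emits $0$ with probability $1/2$, independently of the past. Otherwise it emits $1$ with probability $\epsilon_j$ and $2$ with probability $1-\epsilon_j$, where $j$ is the number of zeros that immediately precede. The past is forgotten at each nonzero letter. Hence the process is geometrically $\phi$-mixing and every frequency has variance $O(d_n/n)$, uniformly in $(\epsilon_j)$.

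Fix $\delta$, and take $\pi$ uniform, $d_n=\lceil\ln\ln n\rceil$, $\rho_n=\varrho_n=n^{-1/3}$ and $\Lambda_n^{(1)}=\Lambda_n^{(2)}=\ln n$. Let $\Omega_{conc}$ be the event that all frequencies are within $n^{-2/5}$ of their means. By Chebyshev's inequality, its probability tends to one, uniformly in $(\epsilon_j)$. Thus (CC) holds, and $\Omega_{conc}\subset\Og$ for large $n$.

Consider the tree $\tau_k=\{0^k\}\cup\{b0^j:\ b\in\{1,2\},\ 0\le j<k\}$. Apart from $0^k1$, its transitions have probabilities bounded below in terms of $\epsilon_0,\dots,\epsilon_{k-1}$ only. Given these numbers, choose $n_k>n_{k-1}$ so large that, for $n=n_k$, we have $d_n\ge k$ and all these transitions pass the threshold $2r$ on $\Omega_{conc}$. Then set $\epsilon_k=\epsilon_{k-1}\wedge n_k^{-2}$. The word $0^k1$ has positive probability, but it is absent from $X_1^{n_k}$ with probability at least $1-1/n_k$.

So, with probability tending to one along $(n_k)$, the event $\Og$ holds and $\tau_k$ is an admissible tree with infinite loss. The penalty is only bounded from below, and $\tau_k$ is selected if the other trees are penalized enough. Then \eqref{eq.oracle} fails for every $\Cst>0$. In \cite{LG}, the gap lies in the proof of Proposition 5, which does not consider the case $\muh_n(\omega a)=0<\mu(\omega a)$.

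\subsection{End effect}

Assume \eqref{F2}, with $A=\{0,1\}$, $d_n=1$ and $n=81k^2+1$. Take a sample that starts and ends with $0$ and has transition counts
\[
N_{00}=36k^2+k,\qquad N_{01}=N_{10}=18k^2-k,\qquad N_{11}=9k^2+k .
\]
Let $\mu$ be the stationary Markov chain with $\mu(ab)=N_{ab}/(n-1)$. The frequencies attached to the tree $\{0,1\}$ are exact, and those attached to the trivial tree $\{\emptyset\}$ are off by $1/(3n)$. Take $\pi$ uniform, $\delta=1/2$, $\rho_n=\varrho_n=n^{-2}$, $\Lambda_n^{(1)}=\Lambda_n^{(2)}=n$ and $\pen=100V$. For large $k$, the sample lies in $\Og$, both trees are admissible, $6+18\pmin^{-1}<100$, and the penalties are $O(n^{-2})$.

The tree $\{0,1\}$ has no bias, and the trivial tree has bias $I\sim1/(8n)$. If $H$ is the entropy of $(2/3,1/3)$, then
\[
\gamma(\{0,1\})=H-I,\qquad \gamma(\{\emptyset\})=H-\frac{\ln2}{3n}+O(n^{-2}).
\]
Since $(\ln2)/3>1/8$, the trivial tree is selected. Its loss is of order $1/n$, whereas the right-hand side of \eqref{eq.oracle} is $O(n^{-2})$ for $\tau=\{0,1\}$. Under \eqref{F2}, therefore, $\Og$ alone cannot give \eqref{eq.oracle} with a universal constant. Here $\mu$ depends on $n$ and $\Og$ is unlikely, so the example does not exclude an argument that makes further use of (CC).

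\section{Conclusion}

The oracle inequality of \cite{LG} follows from relative deviation bounds on word frequencies and from the concavity of the logarithm. Apart from the end effect, the tree structure enters through one fact: the common refinement of two trees is made of contexts of these trees.

We have not addressed the results of \cite{LG} on the slope heuristic. We also leave open whether (CC) allows the remainder in \eqref{eq.rem} to be dropped, with a constant depending on the process, when the frequencies are \eqref{F2} and $(n-d_n)\kappa_n$ is not bounded away from zero.

\appendix
\section{Proofs in the general case}\label{app.proofs}

\subsection{Proof of Proposition~\ref{prop.typ}}

We have $\muh(w)\ge2r(w)$. For a seen transition, this is admissibility. For $w=\omega$, some pair $(\omega,b)$ is seen, and $\muh_{n-1}(\omega)\ge\muh_n(\omega b)\ge2r(\omega b)\ge2r(\omega)$.

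By \eqref{eq.good} and the definition of $r$,
\[
|\muh(w)-\mu(w)|\le\eta_n\bigl(\mu(w)\vee r(w)\bigr).
\]
If $\mu(w)<r(w)$, this gives $\muh(w)<2r(w)$, a contradiction. Hence $\mu(w)\ge r(w)$, and the first bound in \eqref{eq.typ} follows. It also follows that $\varrho_nx(w)\le\bigl(\varrho_nx(w)\mu(w)/\Lambda_n^{(2)}\bigr)^{1/2}$. Inserting this in \eqref{eq.good} gives the second bound.

For \eqref{eq.miss}, write
\[
M(\omega)=\mu(\omega)-\muh_{n-1}(\omega)+\sum_{a:\,(\omega,a)\text{ seen}}\bigl(\muh_n(\omega a)-\mu(\omega a)\bigr).
\]
The first bound in \eqref{eq.typ} gives $M(\omega)\le2\eta_n\mu(\omega)$. The second, with $x(\omega)\le\sum_ax(\omega a)$ and the Cauchy--Schwarz inequality, bounds each of the two parts by $\bigl(\kappa_n\mu(\omega)\sum_ax(\omega a)\bigr)^{1/2}$.\qed

\subsection{Proof of Theorem~\ref{theo.main}}\label{app.main}

For $y>0$ and $u\ge-1$,
\begin{equation}\label{eq.scalar}
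(1+u)\ln y\le y-1+u^2 .
\end{equation}
This is clear for $u=-1$. For $u>-1$, add the bounds $\ln z\le z-1$ for $z=y/(1+u)$ and $z=1+u$, and multiply by $1+u$.

Fix $\tau\in\Fst$. For each past, keep the longer of its contexts in $\tau$ and $\tauh$. This defines a tree $\sigma\subset\tau\cup\tauh$, and Proposition~\ref{prop.typ} applies to all its contexts. Call \emph{cell} a pair $(\omega,a)\in\sigma\times A$ with $\mu(\omega a)>0$. By \eqref{eq.typ}, the other pairs have frequency zero. To each cell attach the numbers
\[
m=\mu(\omega a),\quad \mh=\muh_n(\omega a),\quad p=P(a|\omega),\quad q=\Ph(a|\omega_{\tauh}),\quad s=P(a|\omega_\tau).
\]
Both $p$ and $s$ are positive. Since $\Pt_{\tauh}$ has finite loss, $q>0$, and so $q\ge\pmin$. We claim that on every cell
\begin{equation}\label{eq.cell}
m\ln\frac pq\le3m\ln\frac ps+2\mh\ln\frac sq+m\Bigl(\frac qp+\frac sp-2\Bigr)+R,
\end{equation}
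where $R=8\kappa_nx(\omega a)$ if the cell is seen, and $R=mp/\pmin$ if it is missed.

On a seen cell, $u=2(\mh-m)/m$ satisfies $|u|\le1$ and $mu^2\le4\kappa_nx(\omega a)$, by \eqref{eq.typ}. Apply \eqref{eq.scalar} to $(u,q/p)$ and to $(-u,s/p)$, and multiply by $m$:
\[
(2\mh-m)\ln\frac qp\le m\Bigl(\frac qp-1\Bigr)+mu^2,\qquad
(3m-2\mh)\ln\frac sp\le m\Bigl(\frac sp-1\Bigr)+mu^2 .
\]
Adding these two inequalities gives \eqref{eq.cell}. On a missed cell, $\omega\notin\tauh$ because $q>0$. Hence $\omega\in\tau$ and $s=p$, and \eqref{eq.cell} follows from $\ln(p/q)\le p/\pmin-1$.

Now sum \eqref{eq.cell} over the cells. We have $\sum m=1$ and $\sum mq/p=\sum\mu(\omega)q\le1$, and likewise for $s$. So the third term has a nonpositive sum. Since $\sigma\subset\tau\cup\tauh$, the seen cells contribute at most $8V(\tau)+8V(\tauh)$ to $\sum R$. By \eqref{eq.miss}, the missed cells contribute at most
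\[
\frac1{\pmin}\sum_{\omega\in\tau}\frac{M(\omega)^2}{\mu(\omega)}\le\frac{4V(\tau)}{\pmin}.
\]
Adding $K_\mu(P,\olP_\sigma)\le3K_\mu(P,\olP_\sigma)$ and using \eqref{eq.split} on both sides, we get
\begin{equation}\label{eq.sum}
K_\mu(P,\Pt_{\tauh})\le3K_\mu(P,\olP_\tau)+2\sum\mh\ln\frac sq+8V(\tauh)+\Bigl(8+\frac4{\pmin}\Bigr)V(\tau).
\end{equation}

So far, either definition of the frequencies could be used. Under \eqref{F1}, regrouping the cells by their contexts in $\tauh$ and in $\tau$ gives the equality in
\begin{equation}\label{eq.select}
\sum\mh\ln\frac sq=\gamma(\tauh)-\sum_{(\omega,a)\in\tau\times A}\muh_n(\omega a)\ln\frac1{P(a|\omega)}
\le\gamma(\tauh)-\gamma(\tau)\le\pen(\tau)-\pen(\tauh).
\end{equation}
The first inequality holds because $\Ph$ maximizes the likelihood on $\tau$, and the second is the definition of $\tauh$. Insert \eqref{eq.select} in \eqref{eq.sum}. Since $\pen\ge LV$ and $L\ge8+4/\pmin$, we obtain
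\[
K_\mu(P,\Pt_{\tauh})\le3K_\mu(P,\olP_\tau)+3\pen(\tau).
\]
This proves the theorem under \eqref{F1}. The correction needed under \eqref{F2} is given in Appendix~\ref{app.end}.\qed

\subsection{Proof of Theorem~\ref{theo.sharp}}

Every cell is now seen. Use $u=t(\mh-m)/m\in[-1,1]$ in place of $2(\mh-m)/m$. Then \eqref{eq.cell} becomes
\[
(t-1)m\ln\frac pq\le(t+1)m\ln\frac ps+t\mh\ln\frac sq+m\Bigl(\frac qp+\frac sp-2\Bigr)+2t^2\kappa_nx(\omega a).
\]
Summing as before and using \eqref{eq.select},
\[
(t-1)K_\mu(P,\Pt_{\tauh})\le(t+1)K_\mu(P,\olP_\tau)+t\bigl(\pen(\tau)-\pen(\tauh)\bigr)+2t^2\bigl(V(\tau)+V(\tauh)\bigr).
\]
The result follows from $2tV\le\pen$.\qed

\section{Control of the end effect}\label{app.end}

We complete the proof of Theorem~\ref{theo.main} under \eqref{F2}. Only the equality in \eqref{eq.select} has to be corrected. Let $D=d(\sigma)$ and $G=\ln(3/\pmin)$. For $\tau'\in\{\tau,\tauh\}$ and any $g:\tau'\times A\to[0,G]$,
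\begin{equation}\label{eq.end}
\Biggl|\sum_{(\omega,a)\in\sigma\times A}\muh_n(\omega a)g(\omega_{\tau'},a)-\sum_{(\omega,a)\in\tau'\times A}\muh_n(\omega a)g(\omega,a)\Biggr|\le\frac{2GD}{n-D}.
\end{equation}
To see this, write both sums as sums over the times $k=1,\dots,n$. A time $k\le D$ contributes between $0$ and $G/(n-D)$ to each. A time $k>D$ contributes the same value of $g$ to both, with weights in $[1/n,1/(n-D)]$. The difference is thus at most $GD/(n-D)+GD/n$.

Apply \eqref{eq.end} with $g=\ln(1/\Ph)$ on $\tauh$ and with $g=\ln(1/P)$ on $\tau$, setting $g=0$ on pairs that are not seen. These functions take values in $[0,G]$, because \eqref{eq.typ} gives $P(a|\omega)\ge\Ph(a|\omega)/3$ on seen pairs. Hence \eqref{eq.select} holds up to an error $4GD/(n-d_n)$, and \eqref{eq.sum} becomes
\begin{equation}\label{eq.sum2}
K_\mu(P,\Pt_{\tauh})\le3K_\mu(P,\olP_\tau)+2\pen(\tau)-2\pen(\tauh)+8V(\tauh)+\Bigl(8+\frac4{\pmin}\Bigr)V(\tau)+\frac{8GD}{n-d_n}.
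\end{equation}
This proves \eqref{eq.rem}.

Suppose now that $(n-d_n)\kappa_n\ge c$. For $\tau'\in\{\tau,\tauh\}$, let $N=|\tau'\times A|$, so that $N\ge d(\tau')\vee2$. The weights $\pi(\omega a)$ sum to one over $\tau'\times A$, and Jensen's inequality gives $V(\tau')\ge\kappa_nN\ln N\ge\kappa_n$. Since $N\le cN\ln N+e^{1/c}$, and $D$ is the depth of $\tau$ or of $\tauh$,
\[
\frac D{n-d_n}\le\frac{\kappa_nD}c\le V(\tau)+V(\tauh)+\frac{e^{1/c}}c\,V(\tau).
\]
Finally, $8G\le24/(e\,\pmin)\le9/\pmin$ and $L\ge8+13/\pmin$. Therefore \eqref{eq.sum2} yields
\[
K_\mu(P,\Pt_{\tauh})\le3K_\mu(P,\olP_\tau)+\Bigl(3+\frac{e^{1/c}}c\Bigr)\pen(\tau),
\]
which is \eqref{eq.oracle}.\qed

\end{document}
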